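\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Propagator, Tails, and Recurrence of the Alzheimer Random Walk\\ and of Its Generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time probability distribution of the Alzheimer random walk, whose first moment was obtained by Kenkre in a continuum description, is determined on the lattice. A local limit theorem is proved in every phase, for either sign of the feedback and for every memory profile of bounded variation. In the superdiffusive phases the propagator is non-Gaussian, and it is bounded above and below at all times and all accessible sites. For the Alzheimer walk with growth exponent $\delta$, both bounds have the form $n^{-\delta}\exp[-\mathrm{const}\,(|x|/n^{\delta})^{1/(1-\delta)}]$. Superdiffusion under negative feedback is shown to be recurrent. For the Alzheimer walk it produces log-periodic oscillations in almost every trajectory and in the propagator itself.
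\end{abstract}

\maketitle

The elephant walk of Sch\"utz and Trimper \cite{st} repeats or reverses a step drawn from its entire past. Cressoni et al.\ \cite{cress} let it draw only from the earliest fraction $f$ of the past. Their simulations of this `Alzheimer walk' showed that a walker inclined to reverse what it recalls can become superdiffusive, with log-periodic oscillations and a non-Gaussian distribution. Kenkre \cite{kenkre} explained the oscillations by solving a delay equation for the mean displacement $\mu(t)$. For the distribution he proposed a Fokker-Planck equation whose propagator is a Gaussian with variance proportional to $\mu^2(t)\int^t ds/\mu^2(s)$. That integral is infinite beyond the first zero of $\mu$, so it cannot describe the oscillating walk. This Letter finds the actual propagator, with proofs, in every phase.

Much has been learned in the meantime. The exponents and the phase diagram were obtained from moment equations and simulations \cite{phase}. For the elephant walk, whose position is a Markov chain, one knows the limit laws \cite{limits}, local limit theorems \cite{local,trinas}, and the density and tails of the superdiffusive limit \cite{glr}. Partial memory destroys the Markov property. Hu and Xue \cite{hx} have nevertheless proved limit theorems for a window of recent steps, and Wang and Yang \cite{wy} for sampling laws more general than those considered here. The general theorems of Ref.~\cite{wy} cover the diffusive phase for either sign of the feedback. For positive feedback they also give the critical limit and a superdiffusive limit that is non-Gaussian, atomless and of full support. They do not give the probabilities of individual sites, or a density for that limit. For negative feedback beyond the diffusive phase, where the phenomenon of Ref.~\cite{cress} occurs, they state only that diffusive scaling fails.

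Three results are added below. The first is a local limit theorem in all phases, Eqs.~(\ref{lltG}) and (\ref{lltS}). The second is a pair of bounds on the superdiffusive propagator that hold at every time and accessible site, Eq.~(\ref{twosided}). The third is the almost sure behavior of the superdiffusive walk with negative feedback, Eqs.~(\ref{as}) and (\ref{rec}). The main new tool is the Fourier estimate (\ref{four3}), which needs no Markov property.

Consider steps $\sigma_l=\pm1$ with $\sigma_1=1$, the position $S_n=\sigma_1+\dots+\sigma_n$, and the propagator $P(x,n)=\Pb(S_n=x)$. Throughout, $x$ has the parity of $n$. To make step $l+1$ the walker recalls step $j\le l$ with probability $\pi_l(j)$. It repeats that step with probability $p\in(0,1)$ and reverses it otherwise. Put $\alpha=2p-1$. The memory profile is a left-continuous probability density $w$ of bounded variation that vanishes outside $(0,1]$, and
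\begin{equation}
\pi_l(j)=\frac{w(j/l)}{\sum_{i\le l}w(i/l)} .
\end{equation}
The denominator is $l+O(1)$. At the finitely many $l$ where it vanishes, the first step is recalled. Hence
\begin{equation}
\pi_l(j)=\frac{w(j/l)}{l}+O(l^{-2}),\qquad \sum_{j\ge1}|\pi_l(j+1)-\pi_l(j)|\le \frac Cl .
\label{pi}
\end{equation}
The letters $c,C$ denote positive constants that depend only on $p$, $w$ and the exponents fixed below, and may change from line to line. The Alzheimer walk has $w=1/f$ on $(0,f]$, so that recall is uniform on the first $m_l=\max(1,\lfloor fl\rfloor)$ steps.

Write $\E_K$ and $\Pb_K$ for conditioning on the first $K$ steps. Let $b_1=0$, let $b_k=\E_{k-1}\sigma_k=\alpha\sum_j\pi_{k-1}(j)\sigma_j$ for $k\ge2$, and put $\xi_k=\sigma_k-b_k$. For $k\ge2$ the $\xi_k$ are martingale differences with conditional variance $1-b_k^2\ge1-\alpha^2$. Moreover $\xi_k$ has the sign of $\sigma_k$, $1-|\alpha|\le|\xi_k|\le2$, and either sign has conditional probability at least $p_0=\min(p,1-p)$. Define a Green function by the statement that, for arbitrary sources $e_l$,
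\begin{equation}
y_l=\alpha\sum_{j<l}\pi_{l-1}(j)y_j+e_l\quad(l\ge1)
\qquad\text{implies}\qquad \sum_{l\le n}y_l=\sum_kG_{n,k}e_k .
\label{lin}
\end{equation}
Thus $G_{n,k}=0$ for $k>n$ and, as in Refs.~\cite{hx,wy},
\begin{equation}
S_n=\sum_{k\le n}G_{n,k}\xi_k,\qquad \E_KS_n=\sum_{k\le K}G_{n,k}\xi_k .
\label{rep}
\end{equation}
Azuma's inequality will be used repeatedly: a martingale with increments bounded by constants $c_i$ exceeds its mean by $y$ with probability at most $\exp(-y^2/2\sum c_i^2)$.

Let us begin with the continuum counterpart of $G$. It is the function $\mu$ with $\mu(t)=0$ for $t<1$, $\mu(1)=1$ and
\begin{equation}
t\mu'(t)=\alpha\int_{[1,t]}w(s/t)\,d\mu(s),\qquad t>1,
\label{mu}
\end{equation}
where $d\mu$ includes the unit jump at $1$. Since $|\alpha|<1$, this equation for $\mu'$ is a contraction in the supremum norm and has a unique bounded solution. For the Alzheimer walk it is Kenkre's equation $\mu'(t)=\alpha\mu(ft)/(ft)$. A Mellin transformation gives, for $\re z>1$,
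\begin{equation}
\int_1^\infty\frac{\mu(t)\,dt}{t^{z+1}}=\frac1{\Delta(z)},\qquad
\Delta(z)=z[1-\alpha\hat w(z)],\qquad \hat w(z)=\int_0^1w(v)v^{z-1}dv .
\end{equation}
Integration by parts shows that $|\hat w(z)|\le C/|z|$ for $\re z\ge1/4$. In that half-plane $\Delta$ therefore has finitely many zeros, and $1/\Delta(z)-1/z=O(|z|^{-2})$ at infinity. No zero has $\re z\ge1$, because $|\hat w|\le1$ there.

If no zero has $\re z\ge1/2$, call the walk \emph{diffusive}, put $d=0$, and fix any $\delta\in(1/4,1/2)$ exceeding the real parts of all zeros. Otherwise let $\delta$ be the largest real part of a zero, and call the walk \emph{critical} if $\delta=1/2$ and \emph{superdiffusive} if $\delta>1/2$. In these two cases let $d+1$ be the highest multiplicity on the line $\re z=\delta$, and let $\lambda_r=\delta+i\omega_r$ be the zeros that have it. In all cases set
\[
\Lambda(t)=t^\delta\,[1+\max(\ln t,0)]^d .
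\]
Invert the transform of $\mu-1$ and move the contour to $\re z=\delta$ in the diffusive case, and slightly to the left of that line otherwise. This gives $|\mu|\le C\Lambda$ and, for $\delta\ge1/2$ and $t\ge1$,
\begin{equation}
\frac{\mu(t)}{\Lambda(t)}=Q(\ln t)+O\Big(\frac1{1+\ln t}\Big),\qquad
Q(s)=\sum_rA_re^{i\omega_rs},\qquad A_r=\frac{d+1}{\Delta^{(d+1)}(\lambda_r)} .
\label{muas}
\end{equation}
Fix $\gamma$ with $\max(\delta,1/2)<\gamma<1$ and abbreviate $\Lambda_k=\Lambda(n/k)$. Then
\begin{equation}
(l/k)^\delta\le\Lambda_k/\Lambda_l\le C(l/k)^\gamma\qquad(k\le l).
\label{ratio}
\end{equation}
For $\delta>1/2$ it follows that
\begin{equation}
\sum_{k\le K}\Lambda_k\le CK\Lambda_K,\qquad \sum_{k\ge K}\Lambda_k^q\le CK\Lambda_K^q\quad(q=2,3).
\label{sums}
\end{equation}

To return to the lattice we treat the discretization error as a source, as Hu and Xue did for their window \cite{hx}. For fixed $k$, the increments $y_l=\mu(l/k)-\mu((l-1)/k)$ solve (\ref{lin}) with a unit source at $k$ and certain later sources $R_{k,l}$. Therefore
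\begin{equation}
\mu(n/k)=G_{n,k}+\sum_{l>k}R_{k,l}G_{n,l},
\label{param}
\end{equation}
where, by (\ref{mu}),
\[
R_{k,l+1}=\alpha\int_l^{l+1}dt\int_{[k,l+1]}\Big[\frac{w(s/t)}t-\pi_l(\lceil s\rceil)\Big]d\mu(s/k),\qquad l\ge k .
\]
Let $\nu$ be the total variation measure of $w$ on the real line, and let $I_{l,j}=[\frac{j-1}{l+1},\frac jl]$. When $\lceil s\rceil=j$, Eq.~(\ref{pi}) bounds the modulus of the bracket by $\epsilon_{l,j}=Cl^{-2}+Cl^{-1}\nu(I_{l,j})$. These bounds satisfy
\[
\sum_{l\ge\max(j-1,1)}\epsilon_{l,j}\,(j/l)^{1/4}\le C/j .
\]
For $j=1$ this says only that the series converges. For $j\ge2$, a point $v\in(0,2]$ lies in $I_{l,j}$ for at most $2+1/v$ values of $l$, each at least $j/(4v)$. Their reciprocals sum to at most $20/j$, and integration against $\nu$ proves the inequality. The measure $|d\mu(s/k)|$ has mass $1$ at $s=k$ and at most $C/k$ on each later unit interval. Consequently
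\begin{equation}
\sum_{l>k}|R_{k,l}|\,(k/l)^{1/4}\le\frac Ck+\frac Ck\sum_{j>k}\frac{(k/j)^{1/4}}{j}\le\frac Ck .
\label{R}
\end{equation}

Let $h_k>0$ be any weight with $k^{1/4}h_k$ nonincreasing, and give sequences the norm $\sup_k|g_k|/h_k$. By (\ref{R}),
\[
|(Rg)_k|/h_k\le (C/k)\sup_{l>k}|g_l|/h_l .
\]
So $R$ has norm at most $1/2$ on the indices $k\ge2C$, and the finitely many remaining components of an equation $(I+R)g=g'$ follow by back substitution. Thus $I+R$ has a bounded inverse, with a bound independent of $h$. The choice $h_k=\Lambda_k$ in (\ref{param}) yields, for all $n$ and $k$,
\begin{equation}
|G_{n,k}|\le C\Lambda_k,\qquad |G_{n,k}-\mu(n/k)|\le C\Lambda_k/k .
\label{G}
\end{equation}

Two more facts are needed when $\delta>1/2$. Fix $\beta\in(1/2,\delta)$. For $n\ge2$, the quantities $\mu(n/k)/\Lambda(n)$ and $k^{-\delta}Q(\ln(n/k))$ differ by at most $Ck^{-\beta}/\ln n$. Indeed, for $k\le\sqrt n$ Eq.~(\ref{muas}) bounds the difference by $Ck^{-\delta}(1+\ln k)/\ln n$, and for $k>\sqrt n$ both are $O(k^{-\delta})$. Let $g_{r,k}$ be the result of applying $(I+R)^{-1}$ to the sequence $A_rk^{-\lambda_r}$. The weights $k^{-\delta}$ and $k^{-\beta}$ give the first fact,
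\begin{equation}
g_{r,k}=A_rk^{-\lambda_r}[1+O(1/k)],\qquad
\Big|\frac{G_{n,k}}{\Lambda(n)}-\sum_rg_{r,k}n^{i\omega_r}\Big|\le\frac{Ck^{-\beta}}{\ln n}.
\label{g}
\end{equation}
The second is that $G$, although it may oscillate, is often large. The average of $Q^2$ over a long interval tends to $\sum_r|A_r|^2>0$, uniformly in the position of the interval, and $Q'$ is bounded. For a large integer $M$, every interval of length $\ln M$ therefore contains a subinterval of fixed length on which $|Q|\ge c$. By (\ref{muas}), (\ref{ratio}) and (\ref{G}) there is then an integer $k_0>M$ such that
\begin{equation}
\#\{j\in(k,Mk]:\ |G_{n,j}|\ge c\Lambda_k\}\ge ck\qquad\text{whenever } k_0\le k\le n/k_0 .
\label{good}
\end{equation}

We now pass to the Fourier domain. With $\phi_K(u)=\E_Ke^{iu(S_n-\E_KS_n)}$, the conditional propagator is
\begin{equation}
\Pb_K(S_n=x)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-iu(x-\E_KS_n)}\phi_K(u)\,du ,
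\label{inv}
\end{equation}
and $K=1$ gives $P(x,n)$. Small $u$ is handled by Lindeberg's replacement method. For $j\ge K$ put $V_j=\sum_{k>j}G_{n,k}^2\E_K\xi_k^2$. As $j$ runs from $K$ to $n$, the quantity
\[
e^{-u^2V_j/2}\,\E_K\exp\Big(iu\sum_{K<k\le j}G_{n,k}\xi_k\Big)
\]
runs from $e^{-u^2V_K/2}$ to $\phi_K(u)$. By Taylor's formula, its increment at $j=k$ has modulus at most
\[
Ce^{-u^2V_k/2}\big(|uG_{n,k}|^3+u^2G_{n,k}^2\,\E_K|b_k^2-\E_Kb_k^2|\big).
\]
The last expectation is at most twice the conditional standard deviation of $b_k$. By (\ref{rep}) and (\ref{G}), that of $S_j$ is at most $Cj^\gamma$. Summation by parts with (\ref{pi}) then bounds that of $b_k$ by $Ck^{\gamma-1}$. The same argument gives $\E b_k^2\le Ck^{2\gamma-2}$. Hence, whatever the first $K$ steps were,
\begin{equation}
|\phi_K(u)-e^{-u^2V_K/2}|\le C\sum_{K<k\le n}\big(|u|^3\Lambda_k^3+u^2\Lambda_k^2k^{\gamma-1}\big)e^{-u^2V_k/2}.
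\label{lind}
\end{equation}

For larger $u$ we use K\"ursten's description of such walks by clusters \cite{kursten}. For each $i\ge2$ draw independently an index $U_i$ with law $\pi_{i-1}$, and a mark $\eta_i$ equal to $\operatorname{sgn}\alpha$ with probability $|\alpha|$ and to $0$ otherwise. Set $\sigma_i=\eta_i\sigma_{U_i}$ if $\eta_i\ne0$, and let $\sigma_i$ be a fresh fair sign if $\eta_i=0$. The conditional mean of $\sigma_i$ is $b_i$, so this is the same walk. For given $i$, let $\tau_l=0$ for $l<i$, $\tau_i=1$, and $\tau_l=\eta_l\tau_{U_l}$ for $l>i$. Then $T_i=\sum_{l\le n}\tau_l$ counts, with signs, the steps that descend from step $i$. It depends only on the pairs $(U_l,\eta_l)$ with $l>i$. A fresh sign $\sigma_j$ enters $S_n$ with coefficient $T_j$. Averaging over the fresh signs later than any $k\ge K$, and using $|\cos\theta|\le e^{-(\sin^2\theta)/2}$, we obtain
\begin{equation}
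|\phi_K(u)|\le\E e^{-F/2},\qquad F=\sum_{k<j\le n,\ \eta_j=0}\sin^2(uT_j).
\label{F}
\end{equation}

A first estimate comes from the isolated steps, a device also used by Peres and Qin \cite{pq}. Let $Z$ count the $j\in(n/2,n]$ that have $\eta_j=0$ and are not recalled up to time $n$. Each has $T_j=1$. For small fixed $\epsilon$, a step $j>(1-\epsilon)n$ is recalled with probability at most $1/2$, so $\E Z\ge cn$. Altering one pair changes $Z$ by at most $3$, so Azuma's inequality gives $\Pb(Z\le\E Z/2)\le e^{-cn}$. In every phase, therefore,
\begin{equation}
|\phi_K(u)|\le2e^{-cnu^2}\qquad(K\le n/2,\ |u|\le\pi/2).
\label{four1}
\end{equation}

This is enough when $\delta\le1/2$. Take $K=1$, so that $V=V_1$ is the variance of $S_n$. From (\ref{muas}), (\ref{G}) and $\E\xi_k^2=1-O(k^{2\gamma-2})$, comparison of sums with integrals gives
\begin{equation}
V\sim n\Sigma^2,\quad \Sigma^2=\int_1^\infty\frac{\mu^2(t)}{t^2}dt\quad(\delta<\tfrac12),\qquad\qquad
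V\sim\frac{\sum_r|A_r|^2}{2d+1}\,n(\ln n)^{2d+1}\quad(\delta=\tfrac12).
\label{V}
\end{equation}
The same computation shows that $V_k\ge cV$ for $k\le\sqrt n$ and large $n$. The numbers $\zeta_k=\Lambda_k/\sqrt V$ satisfy $\sum_{k\le n}\zeta_k^2\le C$ and $\max_k\zeta_k\to0$.

Integrate (\ref{lind}) over $|u|\le n^{-1/2}\ln n$. The terms with $k\le\sqrt n$ contribute at most $CV^{-1/2}\sum_k(\zeta_k^3+\zeta_k^2k^{\gamma-1})=o(V^{-1/2})$. In the other terms $|u|\Lambda_k\le Ck^{-1/2}(\ln n)^{d+1}$, so their sum is $O(n^{-c})$ and their integral is also $o(V^{-1/2})$. Outside this range of $u$ the Gaussian is negligible, and so is $\phi_1$ by (\ref{four1}). Since $\E S_n=G_{n,1}=o(\sqrt V)$, Eq.~(\ref{inv}) gives the propagator of every diffusive or critical walk: uniformly in $x$,
\begin{equation}
P(x,n)=\frac2{\sqrt{2\pi V}}\Big[e^{-x^2/2V}+o(1)\Big].
\label{lltG}
\end{equation}

Suppose from here on that $\delta>1/2$. Estimate (\ref{four1}) now says nothing in the wide range $1/\Lambda(n)\ll|u|\ll n^{-1/2}$. The remedy is to use, at each $u$, the clusters that are just old enough for $T_j$ to be of order $1/|u|$.

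Their moments follow from (\ref{lin}). The sequence $\tau_l$ solves that system with a unit source at $i$, followed by martingale differences of variance at most $\E\tau_l^2$. For $l>i$,
\[
\E\tau_l^2=|\alpha|\sum_j\pi_{l-1}(j)\E\tau_j^2\le|\alpha|\Big(\frac Ci+\max_{i<j<l}\E\tau_j^2\Big),
\]
so $\E\tau_l^2\le C/i$ by induction. With (\ref{sums}) and (\ref{G}) this gives
\begin{equation}
\E T_i=G_{n,i},\qquad \E T_i^2\le C\Lambda_i^2 .
\label{T}
\end{equation}
Let $k_0\le K\le k\le n/k_0$, and let $j$ be one of the indices counted in (\ref{good}). The Paley-Zygmund inequality, $\Pb(|T|\ge\frac12\E|T|)\ge(\E|T|)^2/(4\E T^2)$, shows that $|T_j|\ge c\Lambda_k$ with probability at least $c$. By Chebyshev's inequality there is a constant $\epsilon_0>0$ such that $c\Lambda_k\le|T_j|\le\Lambda_k/\epsilon_0$ with at least half that probability. Because $\eta_j$ is independent of $T_j$,
\[
\E F\ge cku^2\Lambda_k^2\qquad\text{if } |u|\Lambda_k\le\epsilon_0 .
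\]

The clusters are dependent, but $F$ is nevertheless concentrated. Altering the pair $(U_i,\eta_i)$ moves the descendants of $i$, as one block, from one cluster to another, possibly with a change of sign. The numbers $T_j\mathbf 1_{\eta_j=0}$ thus change by at most $2|T_i|$ in total, and $F$ changes by at most $2|uT_i|$. Reveal the pairs with $i>k$ in increasing order. Since $T_i$ is independent of all pairs up to and including the $i$th, revealing that pair changes the conditional expectation of $F$ by at most the \emph{nonrandom} amount $2|u|\,\E|T_i|\le C|u|\Lambda_i$. By (\ref{sums}) the squares of these amounts add up to at most $Cku^2\Lambda_k^2$. Azuma's inequality gives $\Pb(F\le\E F/2)\le\exp(-cku^2\Lambda_k^2)$, and (\ref{F}) becomes
\begin{equation}
|\phi_K(u)|\le2\exp(-cku^2\Lambda_k^2)\qquad\text{if } |u|\Lambda_k\le\epsilon_0 .
\label{four2}
\end{equation}

It remains to choose $k$. Put $\ell_K=\sqrt K\,\Lambda_K$. If $|u|\Lambda_K\le\epsilon_0$, the choice $k=K$ gives the bound $2e^{-cu^2\ell_K^2}$. Otherwise take the least $k\in(K,n/k_0]$ with $|u|\Lambda_k\le\epsilon_0$. Then $|u|\Lambda_k\ge c$, so the bound is $2e^{-ck}$, while (\ref{ratio}) gives $|u|\ell_K\le C\sqrt K(k/K)^\gamma\le Ck^\gamma$. If there is no such $k$, then $|u|\ge c$, so (\ref{four1}) gives $2e^{-cn}$, while $|u|\ell_K\le Cn^\gamma$. As $1/\gamma<2$, the three cases combine into
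\begin{equation}
|\phi_K(u)|\le C\exp\big(-c|u\ell_K|^{1/\gamma}\big)\qquad(k_0\le K\le n/k_0,\ |u|\le\pi/2),
\label{four3}
\end{equation}
for every history of the first $K$ steps. Taking $K=k_0$, averaging over histories, and enlarging $C$ to cover small $n$, we get
\begin{equation}
\big|\E e^{ivS_n/\Lambda(n)}\big|\le Ce^{-c|v|^{1/\gamma}}\qquad(|v|\le\pi\Lambda(n)/2).
\label{four4}
\end{equation}

The long-time behavior can now be read off. By (\ref{g}), the martingale series $W_r=\sum_kg_{r,k}\xi_k$ converge almost surely and in mean square. Conjugate zeros have conjugate $W_r$, so $Y(s)=\sum_rW_re^{i\omega_rs}$ is real. The difference $S_n/\Lambda(n)-Y(\ln n)$ is a series in the $\xi_k$ whose squared coefficients sum to at most $C/\ln^2n$. For large $n$ its modulus exceeds a given $\epsilon$ with probability at most $2e^{-c\epsilon^2\ln^2n}$, which is summable. Hence
\begin{equation}
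\frac{S_n}{\Lambda(n)}-\sum_rW_r\,n^{i\omega_r}\longrightarrow0\qquad\text{almost surely and in mean square.}
\label{as}
\end{equation}
Oscillating limits of this type are familiar from urn models and from a planar elephant walk \cite{janson}.

By Dirichlet's approximation theorem, for every real $s$ there are integers $n\to\infty$ along which $n^{i\omega_r}\to e^{i\omega_rs}$ for all $r$. The bound (\ref{four4}) therefore holds also for $\E e^{ivY(s)}$, for all $v$ and $s$. Since $1/\gamma>1$, the variable $Y(s)$ has a density $\rho(y,s)$ that is an entire function of $y$. The characteristic functions of $S_n/\Lambda(n)$ and $Y(\ln n)$ differ by at most $C|v|/\ln n$. Dominated convergence in (\ref{inv}) now gives the propagator of every superdiffusive walk: uniformly in $x$,
\begin{equation}
P(x,n)=\frac2{\Lambda(n)}\Big[\rho\Big(\frac x{\Lambda(n)},\ln n\Big)+o(1)\Big].
\label{lltS}
\end{equation}
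Equations (\ref{lltG}) and (\ref{lltS}) together cover all $p$ and $w$, and form the first main result.

Next we estimate $P(x,n)$ at an arbitrary accessible site, $2-n\le x\le n$. Put $H_k=k\Lambda_k$, which by (\ref{sums}) bounds, up to a constant, the displacement that the first $k$ steps can impose. Let $N=N(x,n)$ be the least $k\ge1$ with $H_k\ge|x|$. Then $N\le n$, and (\ref{ratio}) gives
\begin{equation}
H_l/H_k\ge c(l/k)^{1-\gamma}\qquad(k\le l).
\label{H}
\end{equation}

For an upper bound, let $\psi(x)=\Lambda(n)P(x,n)$. By (\ref{inv}) and (\ref{four4}), $\psi\le C$ and $|\psi(x)-\psi(x')|\le C|x-x'|/\Lambda(n)$. Counting outward from $x$, there are thus at least $c\psi(x)\Lambda(n)$ sites where $\psi\ge\psi(x)/2$. It follows that
\[
\psi(x)^2\le C\,\Pb(|S_n|\ge|x|).
\]
Take $K=\lfloor\epsilon N\rfloor$ with $\epsilon$ a small constant. If $K=0$, then $N$ is bounded and $\psi\le C$ suffices. Otherwise $|x|>H_{N-1}\ge c\epsilon^{\gamma-1}H_K$. For small $\epsilon$ this makes $|x|\ge H_K$ and $|\E_KS_n|\le CH_K\le|x|/2$. Azuma's inequality and (\ref{sums}) then give
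\[
\Pb(|S_n|\ge|x|)\le2\exp[-cx^2/(K\Lambda_K^2)]\le2e^{-cK}.
\]
In either case $\psi(x)\le Ce^{-cN}$.

For a lower bound we aim the walker at $x$ with its early steps and then let it go. For $k_0\le K\le n/k_0$, Eqs.~(\ref{sums}) and (\ref{good}) give $c\ell_K^2\le V_K\le C\ell_K^2$. At $u=v/\ell_K$ the right side of (\ref{lind}) is at most $C(|v|^3K^{-1/2}+v^2K^{\gamma-1})$, and (\ref{four3}) supplies an integrable majorant in $v$. By (\ref{inv}), $\Pb_K(S_n=x)$ therefore differs from twice the Gaussian density of mean $\E_KS_n$ and variance $V_K$ by $o(1/\ell_K)$ as $K\to\infty$. This holds uniformly in $n$, $x$ and the history. So there is a constant $k_1\ge k_0$ such that
\begin{equation}
\Pb_K(S_n=x)\ge c/\ell_K\qquad\text{if } k_1\le K\le n/k_0\ \text{ and }\ |x-\E_KS_n|\le\ell_K .
\label{hit}
\end{equation}

Put $k=JN$ and $K=Mk$, where $J\ge k_1$ is a large integer constant. If $K>n/k_0$, then $n\le CN$, and a single path to $x$ already has probability at least $p_0^n\ge e^{-CN}$. Otherwise choose $\sigma_2,\dots,\sigma_K$ in turn so that each increment $G_{n,j}\xi_j$ of $\E_jS_n$ points toward $x$. The distance $D_j=|x-\E_jS_n|$ obeys
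\[
D_j=\big|D_{j-1}-|G_{n,j}\xi_j|\big|\le\max(D_{j-1},C\Lambda_j).
\]
In particular $D_k\le|x|+C\Lambda_1\le CH_N$. By (\ref{good}) and (\ref{H}), the increments with $k<j\le K$ have total length at least $cH_k\ge cJ^{1-\gamma}H_N$, which exceeds $D_k$ for large $J$. One of them must reach or overshoot $x$, and from then on $D_j\le C\Lambda_k\le C\Lambda_K$. For large $J$ this gives $D_K\le\ell_K$. The prescribed history has probability at least $p_0^K$, and $\ell_K\le\Lambda(n)$ by (\ref{ratio}). Thus (\ref{hit}) yields $\psi(x)\ge cp_0^K$.

We have proved the second main result: for every superdiffusive walk, every $n\ge1$ and every accessible $x$,
\begin{equation}
\frac{c\,e^{-CN(x,n)}}{\Lambda(n)}\le P(x,n)\le\frac{C\,e^{-cN(x,n)}}{\Lambda(n)} .
\label{twosided}
\end{equation}
When the leading zeros are simple ($d=0$), this reads
\begin{equation}
\frac c{n^\delta}\exp\Big[-C\Big(\frac{|x|}{n^\delta}\Big)^{\frac1{1-\delta}}\Big]\le P(x,n)\le
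\frac C{n^\delta}\exp\Big[-c\Big(\frac{|x|}{n^\delta}\Big)^{\frac1{1-\delta}}\Big].
\label{simple}
\end{equation}
For any $d$ one has $H_k/\Lambda(n)\to k^{1-\delta}$ as $n\to\infty$, so (\ref{lltS}) and (\ref{twosided}) give, for all $y$ and $s$,
\begin{equation}
c\,e^{-C|y|^{1/(1-\delta)}}\le\rho(y,s)\le C\,e^{-c|y|^{1/(1-\delta)}} .
\label{tails}
\end{equation}
The scaling function is thus positive everywhere. Since $1/(1-\delta)>2$, it is not Gaussian for any $s$.

These results also decide whether the walker returns. Let $\alpha<0$ and $\delta>1/2$. Then $\Delta$ has no positive zero, so no $\omega_r$ vanishes and the trigonometric polynomial $Y$ has time average zero. Almost surely it is not identically zero, because $Y(0)$ has a density. It therefore takes both signs, and (\ref{as}) gives
\begin{equation}
\liminf_{n\to\infty}\frac{S_n}{\Lambda(n)}=\inf_sY(s)<0<\sup_sY(s)=\limsup_{n\to\infty}\frac{S_n}{\Lambda(n)}\qquad\text{almost surely.}
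\label{rec}
\end{equation}
This is the third main result: the walker is superdiffusive and yet visits every site infinitely often.

The other cases, which are in Ref.~\cite{wy} except for the critical walk with $\alpha<0$, follow quickly. If $\delta\le1/2$, then (\ref{lind}) shows that $S_n/\sqrt{V_K}$ is asymptotically standard normal under $\Pb_K$, for each fixed $K$. Hence $\Pb_K(\sup_nS_n=\infty)\ge1/2$ for all $K$, and L\'evy's zero-one law makes this event certain. The same holds for the infimum. If $\alpha>0$, the leading zero is real, simple and alone on its line, since $\hat w'<0$ on the positive axis and $|\hat w(z)|<\hat w(\re z)$ off it. For $\delta>1/2$ the function $Y$ is then a nonzero random constant and the walker escapes. The walk is therefore transient if $\alpha\hat w(1/2)>1$ and recurrent in every other case.

For the Alzheimer walk with $0<f<1$, the ingredients are explicit. Put $L=\ln(1/f)$, $B=\alpha L/f$ and $a=\alpha/\sqrt f$. Here $\Delta(z)=z-\alpha f^{z-1}$, and the zeros solve $zLe^{zL}=B$. At a zero $\Delta'(z)=1+zL$, so $d=0$ and (\ref{simple}) applies whenever $\delta>1/2$. For $\alpha>0$ the leading zero exceeds $1/2$ exactly when $a>1/2$.

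For $\alpha<0$, a zero in the open first quadrant satisfies
\[
|zL|e^{L\re z}=|B|,\qquad \arg z+L\im z\in\{\pi,3\pi,\dots\}.
\]
These conditions force $|B|>\pi/2$. The value $\pi$ then gives exactly one zero,
\begin{equation}
\lambda=\frac\theta L(i-\cot\theta),\qquad \frac\theta{\sin\theta}\,e^{-\theta\cot\theta}=|B|,\qquad \frac\pi2<\theta<\pi ,
\label{root}
\end{equation}
whose real part increases with $|B|$. The other zeros in the quadrant have larger imaginary parts and hence, by the modulus condition, smaller real parts. The walk is thus diffusive precisely for
\begin{equation}
-\sqrt{\tfrac14+\omega_c^2}<a<\tfrac12,\qquad\text{where }\ \omega_cL+\arctan2\omega_c=\pi .
\end{equation}
It is critical at the two endpoints and superdiffusive beyond them; compare Refs.~\cite{phase,wy}. By (\ref{V}), the variance in (\ref{lltG}) is asymptotic to $n\ln n/(1+L/2)^2$ at the upper endpoint and to $2n\ln n/|1+\lambda L|^2$ at the lower one.

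Between the endpoints, $\Sigma^2$ can be evaluated by the method of K\"uchler and Mensch \cite{km}. The function $\chi(s)=e^{-s/2}\mu(e^s)$ decays exponentially and obeys $\chi'(s)=-\chi(s)/2+a\chi(s-L)$ for $s>0$. Its autocorrelation $\Gamma(s)=\int\chi(t)\chi(t+s)\,dt$ is even, with $\Gamma(0)=\Sigma^2$ and $\Gamma'(0+)=-1/2$. On $(0,L)$ it satisfies $\Gamma'(s)=-\Gamma(s)/2+a\Gamma(L-s)$. Hence $\Gamma''=\kappa^2\Gamma$ with $\kappa^2=1/4-a^2$, and $\Gamma'(L/2)=(a-1/2)\Gamma(L/2)$. These conditions determine $\Gamma$ and give
\begin{equation}
\Sigma^2=\frac1{1-2a}\;\frac{2\kappa\cosh(\kappa L/2)+(1-2a)\sinh(\kappa L/2)}{2\kappa\cosh(\kappa L/2)+(1+2a)\sinh(\kappa L/2)} ,
\label{Sigma}
\end{equation}
where $\kappa$ may be imaginary and $\kappa=0$ is understood as a limit. For weak feedback $\Sigma^2=1+2\alpha+O(\alpha^2)$, whereas the variance proposed in Ref.~\cite{kenkre} gives $1+2\alpha/f+O(\alpha^2)$. The correction is therefore needed even when $\mu$ does not oscillate.

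In the superdiffusive phase with $\alpha<0$, Eq.~(\ref{as}) becomes
\[
S_n=n^\delta\big[2|W|\cos(\omega\ln n+\arg W)+o(1)\big],\qquad \omega=\theta/L,
\]
with $W=\sum_kg_k\xi_k\ne0$ almost surely. Here $g_k$ is the coefficient in (\ref{g}) belonging to $\lambda$. The random phase of $W$ might conceivably erase the oscillation from the propagator. We exclude this by showing that $\E W=g_1\ne0$.

The mean $\bar x_l=G_{l,1}$ obeys $\bar x_{l+1}=\bar x_l+\alpha\bar x_{m_l}/m_l$. Let $l^*$ be the least $j\ge l$ with $m_j\ge l$, so that $l^*/l\to1/f$. First, $\bar x$ takes both signs at arbitrarily late times. If it were eventually nonnegative, it would be eventually nonincreasing, and
\[
0\le\bar x_{l^*}\le\bar x_l\Big(1-|\alpha|\sum_{l\le j<l^*}\frac1{m_j}\Big)=\bar x_l\,[1-|B|+o(1)].
\]
As $|B|>\pi/2$, it would vanish eventually. Take the last $j$ with $\bar x_j\ne0$ and an $l>j$ with $m_l=j$; the recursion at $l$ is then violated. The nonpositive case is the same.

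Call $l$ a crossing if $\bar x_l\ne0$ and $\bar x_j\bar x_l\le0$ for all $m_l\le j<l$. The index $1$ is one, vacuously. After a crossing $l$, each of the increments $e_{j+1}=\alpha\bar x_{m_j}/m_j$ with $l\le j<l^*$ is zero or has the sign of $e_l=\bar x_l$. So $\bar x$ keeps that sign up to $l^*$, and the first later index with the opposite sign is again a crossing. Crossings thus occur at arbitrarily late times. Restarting the recursion at one of them gives $\bar x_n=\sum_{k=l}^{l^*}G_{n,k}e_k$ for $n\ge l$. Letting $n\to\infty$ and using (\ref{g}), we find
\begin{equation}
g_1=\sum_{k=l}^{l^*}g_ke_k .
\end{equation}
The $e_k$ have one sign and $e_l\ne0$. By (\ref{g}), for large $l$ the $g_k$ in this sum are nonzero and their arguments lie in an arc of length $\theta+o(1)<\pi$. The sum cannot vanish. The mean of $\rho(\cdot,s)$ is therefore the nonconstant function $2\re(g_1e^{i\omega s})$. The scaling function in (\ref{lltS}) has least period $2\pi/\omega$ in $\ln n$, and $S_n/n^\delta$ has no limit law.

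Known cases provide a check. The power-law weights of Ref.~\cite{kenkre} correspond to $w(v)=(q+1)v^q$ with $q\ge0$. Then $\hat w(z)=(q+1)/(z+q)$, and $\alpha\hat w=1$ at Kenkre's exponent $z=(q+1)\alpha-q$. The elephant walk is $q=0$, with $\mu(t)=t^\alpha$, and both (\ref{V}) and the limit $f\to1$ of (\ref{Sigma}) give $\Sigma^2=1/(1-2\alpha)$ \cite{st}. Equations (\ref{lltG}) and (\ref{lltS}) reduce to the local limits of Refs.~\cite{local,trinas}, and (\ref{tails}) has the tail exponent found in Ref.~\cite{glr}. For that Markovian case, Refs.~\cite{local,glr} also obtain error rates and exact tail constants, which are not attempted here.

To summarize, the analytic description of the Alzheimer walk has been extended from its first moment to its propagator, in every phase and for every memory profile of bounded variation. The propagator is asymptotically Gaussian exactly when the walk is diffusive or critical. In the superdiffusive phases it obeys the two-sided bounds (\ref{twosided}). When the superdiffusion of the Alzheimer walker is driven by negative feedback, the shape of its distribution oscillates forever and the walker keeps returning to its starting point. A closed form for $\rho$, and the best constants in (\ref{tails}), remain to be found.

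\end{document}
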